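# Dense forests of finite local complexity and separated Danzer sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we construct a Delone set of finite local complexity in $\mathbb R^d$ that meets every convex body $K$ with $\operatorname{vol}K\ge C\log(2+\operatorname{diam}K)$, and is equidistributed in convex bodies above this scale. It is a uniformly discrete dense forest with visibility $O(\varepsilon^{-(d-1)}\log(1/\varepsilon))$, which replaces the factor $2^{O(\sqrt{\log(1/\varepsilon)})}$ in Alon's theorem by one logarithm. We also construct a Danzer set whose points in $B(0,T)$ are $c(\log T)^{-1/d}$-separated, strengthening the $T^d\log T$ theorem of Solomon and Weiss. In contrast, finite unions of Meyer sets have convex holes of polynomial volume.

## 1. Introduction

Fix $d\ge2$. A set $Y\subset\mathbb R^d$ is a *Danzer set* if it meets every convex set of volume 1. It is a *dense forest* with *visibility* $\mathcal V$ if, for all small $\varepsilon$, every segment of length $\mathcal V(\varepsilon)$ passes within $\varepsilon$ of $Y$. For a set of finite density, necessarily $\mathcal V(\varepsilon)\ge c\,\varepsilon^{-(d-1)}$.

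A *Delone set* is a uniformly discrete, relatively dense set. A Delone set $Y$ has *finite local complexity* (FLC) if $Y-Y$ has finitely many points in each bounded set. Equivalently, it has finitely many patches of each radius up to translation. It is a *Meyer set* if $Y-Y$ is uniformly discrete.

### Previous results

Solomon and Weiss [SW] proved that:

- uniformly discrete dense forests exist, with no bound on the visibility (Theorem 1.3);
- there is a Danzer set with $O(T^d\log T)$ points in $B(0,T)$ (Theorem 1.6);
- no finite union of cut-and-project sets is a Danzer set (Theorem 1.2).

The best subsequent visibility bounds known to me are the following. See [Ad] for a survey.

| Source | Dimension | Regularity | Visibility, up to a constant |
|---|---|---|---|
| Alon [Al] | $2$ | uniformly discrete | $\varepsilon^{-1}2^{C\sqrt{\log(1/\varepsilon)}}$ |
| Tsokanos [Ts] | all | finite density | $\varepsilon^{-(d-1)}\log\frac1\varepsilon\,(\log\log\frac1\varepsilon)^{1+\eta}$ |
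| Kashkan [K1] | all | finite density | $\varepsilon^{-(d-1)}\log\frac1\varepsilon$ |

Alon notes that his method extends to higher dimensions. Kashkan starts from a Poisson process and adds points to the empty tubes. His thesis [K2] includes a variant in which the starting set is uniformly discrete.

The standard FLC sets are not dense forests at all: see [ASW] for cut-and-project sets, and the proof of [SW, Theorem 1.1] for polygonal substitution tilings. I know of no earlier dense forest with FLC.

For Danzer sets, $T^d\log T$ remains the best known growth. The construction in [SW] samples independently from grids of mesh about $1/T$, and gives no separation comparable to the mean spacing. The Boshernitzan–Conway "dead fly" problem, which asks for a uniformly discrete Danzer set, is open [Ad].

### New results

Write $Q_n=n+[0,1)^d$ for $n\in\mathbb Z^d$, and
$$L(K)=\log(2+\operatorname{diam}K).$$

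**Theorem A.** *There are a constant $C=C(d)$ and an FLC Delone set $Y\subset\mathbb R^d$, with exactly one point in each $Q_n$, having the following properties.*

1. *For every convex polytope $P$ with at most $f$ facets,*
$$\bigl|\#(Y\cap P)-\operatorname{vol}P\bigr|\le C\Bigl(\sqrt{fL(P)\operatorname{vol}P}+fL(P)\Bigr).$$
2. *For every convex body $K$,*
$$\bigl|\#(Y\cap K)-\operatorname{vol}K\bigr|\le C\Bigl((\operatorname{vol}K)^{\frac{d+1}{d+3}}L(K)^{\frac2{d+3}}+L(K)\Bigr).$$
*Moreover, $Y$ meets $K$ whenever $\operatorname{vol}K\ge C\,L(K)$.*
3. *$Y$ is a uniformly discrete dense forest with visibility $C\varepsilon^{-(d-1)}\log(1/\varepsilon)$ for $0<\varepsilon\le\frac12$.*

So the best visibility known under finite density alone is attained by a uniformly discrete set, and even by an FLC set. The theorem also treats all convex bodies, not only tubes, and gives two-sided counts that are uniform in position.

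**Theorem B.** *There are $c=c(d)>0$ and a Danzer set $D\subset\mathbb R^d$ such that*
$$|x-x'|\ge c\,\bigl(\log(2+|x|)\bigr)^{-1/d}\qquad\text{for all distinct }x,x'\in D.$$

By packing, this separation implies the growth bound $O(T^d\log T)$ of [SW].

The last theorem is a quantitative strengthening of [SW, Theorem 1.2]. It shows that in Theorem A one cannot require $Y$ to be a Meyer set, or even a finite union of them.

**Theorem C.** *Let $\Lambda\subset\mathbb R^d$ be contained in a union of $r$ Meyer sets. There is $c=c(\Lambda)>0$ such that, for all large $T$, every ball of radius $T$ contains an ellipsoid disjoint from $\Lambda$ of volume at least $c\,T^{d(1-1/d)^r}$.*

**What is not proved.** I do not lower the order $T^d\log T$, and the problems of Danzer and Boshernitzan–Conway remain open. The constructions are probabilistic. The factor $L(P)$ in Theorem A(1) cannot be replaced by a constant, by [SSW, Theorem 1.1], but I do not know whether the logarithm is optimal.

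### Method

A union bound cannot handle all positions in $\mathbb R^d$. A direct use of the Lovász local lemma also fails, since the event that a long tube is empty depends on too many small-scale events.

Section 2 provides a substitute. We condition successively on larger dyadic cubes, and we make each conditioning event invariant under a group action. This preserves means exactly, so Chernoff bounds survive all the conditionings.

Section 3 describes a family of FLC sets controlled by integer height functions. Section 4 fixes the heights from large scales to small ones, with summable errors.

Multiscale random choices followed by compactness already appear in [Al]. Counting traces on a finite set is the standard $\varepsilon$-net device [HW]. Describing FLC sets by Lipschitz integer coordinates goes back to Lagarias [La].

**Notation.** The Euclidean norm is $|\cdot|$ and the sup norm is $\|\cdot\|$. The coordinatewise fractional part is $\{\cdot\}$, and $\langle t\rangle$ is the distance from $t$ to $\mathbb Z$. Constants in $O(\cdot)$ and $\ll$ depend only on $d$ unless stated otherwise.

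## 2. Chernoff bounds at all positions and scales

A *dyadic cube of order $s\ge0$* is a set $2^sv+\{0,\dots,2^s-1\}^d$ with $v\in\mathbb Z^d$. Let $G$ be a nonempty finite set. A *test* on a dyadic cube $R$ is a function of $u\in G^R$ of the form
$$w(u)=\sum_{v\in R}w_v(u_v),\qquad w_v:G\to[0,\infty),\qquad \max w_v-\min w_v\le1 .$$
Let $\bar w$ denote its mean when $u$ is uniform.

**Lemma 1.** *Suppose that each dyadic cube $R$, of order $s$, carries a countable list $\mathcal T_R$ of pairs $(w,x)$, where $w$ is a test on $R$ and $x>0$. Suppose that*
$$\sum_{(w,x)\in\mathcal T_R}e^{-x}\le\frac{2^{-s-4}}{|G|}.\tag{2.1}$$
*Then there is $u\in G^{\mathbb Z^d}$ such that, for every $R$ and every $(w,x)\in\mathcal T_R$,*
$$|w(u)-\bar w|\le3\sqrt{\bar w x}+2x.\tag{2.2}$$

*Proof.* Identify $G$ with a cyclic group. Write $u+g$ for the result of adding $g$ to every coordinate of $u$. Put
$$\kappa_s=(1-2^{-s-3})^{-1},\qquad B_{-1}=1,\qquad B_s=\kappa_sB_{s-1}.$$
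Then $B_s\le4/3$ for all $s$. By induction on $s$, we construct for each $R$ of order $s$ a probability measure $\mu_R$ on $G^R$ with three properties:

- (i) It is invariant under $u\mapsto u+g$ for every $g\in G$.
- (ii) Almost surely, (2.2) holds for the lists of $R$ and of all its dyadic subcubes.
- (iii) For every test $w$ on $R$, listed or not, and every $|\lambda|\le1$,
$$\mathbb E_{\mu_R}\,e^{\lambda(w-\bar w)}\le e^{B_s\lambda^2\bar w}.$$

We first define an auxiliary measure $\mu'$. If $s=0$, let $\mu'$ be uniform on $G$. Then $|w-\bar w|\le1$ and $\operatorname{Var}w\le\mathbb E(w-\min w)^2\le\bar w$. Since $e^t\le1+t+t^2$ for $|t|\le1$, property (iii) holds for $\mu'$ with constant $1$.

If $s\ge1$, let $\mu'$ be the product of the measures on the $2^d$ dyadic subcubes of order $s-1$. In both cases, $\mu'$ satisfies (i), satisfies (ii) for proper subcubes, and satisfies (iii) with $B_{s-1}$ in place of $B_s$.

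Let $(w,x)\in\mathcal T_R$ and $t=3\sqrt{\bar wx}+2x$. Take $\lambda=\min\bigl(1,\sqrt{x/(2\bar w)}\bigr)$, with $\lambda=1$ if $\bar w=0$. Then $2\lambda^2\bar w\le x$ and $\lambda t\ge2x$. Markov's inequality gives
$$\mu'(|w-\bar w|>t)\le2e^{-\lambda t+2\lambda^2\bar w}\le2e^{-x}.$$

Let $E$ be the event that $u+g$ satisfies (2.2) for every $g\in G$ and every $(w,x)\in\mathcal T_R$. By the invariance of $\mu'$ and (2.1),
$$\mu'(E)\ge1-2^{-s-3}=\kappa_s^{-1}.$$
Define $\mu_R=\mu'(\,\cdot\mid E)$. Property (ii) is clear, and (i) holds because $E$ is invariant.

To prove (iii), put $X=\lambda(w-\bar w)$. By invariance, each coordinate $u_v$ is uniform under both $\mu'$ and $\mu_R$. Hence $X$ has mean zero under both measures. Since $e^X-1-X\ge0$,
$$\begin{aligned}
\mathbb E_{\mu_R}e^X&=1+\mathbb E_{\mu_R}(e^X-1-X)\\
&\le1+\kappa_s\,\mathbb E_{\mu'}(e^X-1-X)\\
&\le1+\kappa_s\bigl(e^{B_{s-1}\lambda^2\bar w}-1\bigr)\le e^{B_s\lambda^2\bar w}.
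\end{aligned}$$
The last step is Bernoulli's inequality. This completes the induction.

Any two dyadic cubes are nested or disjoint. So by (ii), any finitely many of the conditions (2.2) can be satisfied together. Each defines a closed subset of the compact space $G^{\mathbb Z^d}$, and the lemma follows. ∎

## 3. A family of FLC sets

### 3.1. Finitely many well-distributed generators

Put $m=4d+2$, $M=m^2$ and $\theta=2^{1/(m+1)}$. The numbers $1,\theta,\dots,\theta^m$ form a basis of a real number field. By Perron's theorem (see [Sc, Chapter II]),
$$\max_{1\le i\le m}\langle q\theta^i\rangle\gg q^{-1/m}\qquad(q=1,2,\dots).\tag{3.1}$$
Let $\alpha\in\mathbb R^M$ be a vector in which each of $\theta,\dots,\theta^m$ occurs $m$ times.

**Lemma 2.** *Let $U$ be a uniformly random $d\times M$ matrix with entries in $\{0,\dots,N-1\}$, and let $t\in\mathbb R^d$. Then $X=\{t+U\alpha\}$ can be coupled with a uniform point $X'\in[0,1)^d$ so that $|X-X'|\ll N^{-(2d+1)}$ almost surely.*

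*Proof.* The coordinates of $X$ are independent, so it suffices to treat one. Let $\nu$ be its law. For $q\ge1$,
$$|\hat\nu(q)|\le\prod_{j=1}^M\min\Bigl(1,\frac1{2N\langle q\alpha_j\rangle}\Bigr)\ll\Bigl(\frac{q^{1/m}}N\Bigr)^m=\frac q{N^m}.$$
Here we kept only the $m$ factors belonging to an index that attains the maximum in (3.1).

The Erdős–Turán inequality [KN, Chapter 2] says that, for every interval $I\subset[0,1)$ and every integer $q_0\ge1$,
$$\bigl|\nu(I)-|I|\bigr|\ll\frac1{q_0}+\sum_{q=1}^{q_0}\frac{|\hat\nu(q)|}q .$$
With $q_0=N^{m/2}$, the right side is $O(N^{-(2d+1)})$. Thus the distribution function of $\nu$ is uniformly this close to the identity on $[0,1]$. The same then holds for its quantile function, which gives the coupling. ∎

### 3.2. Height functions

For each *level* $k\ge1$ put
$$a_k=2^{2k+1},\qquad c_k(t)=\Bigl\lfloor\frac{t+2^k}{2^{k+1}}\Bigr\rfloor\quad(t\in\mathbb Z).$$
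The difference $c_k(t)-c_k(t-1)$ is $1$ if $t\equiv2^k\pmod{2^{k+1}}$, and $0$ otherwise. So **for each $t$, this difference is nonzero for at most one $k$.**

Apply $c_k$ to vectors coordinatewise. Then $\|n-2^{k+1}c_k(n)\|\le2^k$. For $z\in\mathbb Z^d$ with $\|z\|\ge3$, define
$$b_{k,z}(n)=\max\bigl(0,\;2^{k+1}-\|c_k(n)-2^kz\|\bigr),\qquad S_{k,z}=\{n\in\mathbb Z^d:b_{k,z}(n)>0\}.$$
We need two facts about these functions.

**(S1)** If $n\in S_{k,z}$, then
$$\|n-a_kz\|\le2^k+2^{k+1}(2^{k+1}-1)<2a_k.$$
Consequently $\|n\|>a_k$ and $|S_{k,z}|\le(4a_k)^d$. Also, $S_{k,z}$ and $S_{k,z'}$ are disjoint when $z\ne z'$ and $z\equiv z'\pmod4$.

**(S2)** If $\|n\|\ge3a_k$, then $b_{k,z}(n)\ge2^k$ for some $z$. Indeed, choose $z\in\mathbb Z^d$ with $\|n-a_kz\|\le a_k/2=4^k$. Then $\|z\|\ge3$, and
$$\|c_k(n)-2^kz\|\le\frac{4^k+2^k}{2^{k+1}}\le2^k.$$

Let $G_k$ be the set of $d\times M$ matrices with entries in $\{0,\dots,2^k-1\}$. A *configuration* $U$ assigns a matrix $U_{k,z}\in G_k$ to each pair $(k,z)$ as above. Define
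$$H(n)=\sum_{k,z}\min\bigl(U_{k,z},\,b_{k,z}(n)\bigr),\qquad y(n)=n+\{H(n)\alpha\},$$
where the minimum is taken entry by entry. Put $Y(U)=\{y(n):n\in\mathbb Z^d\}$. By (S1), each $y(n)$ depends on only finitely many of the matrices.

**Lemma 3.** *For every configuration $U$, the set $Y(U)$ is an FLC Delone set with exactly one point in each $Q_n$.*

*Proof.* Clearly $y(n)\in Q_n$. Suppose $n$ and $n'$ differ by a standard basis vector. Then $c_k(n)=c_k(n')$ for all but at most one $k$. For that $k$, by (S1), at most $2\cdot4^d$ terms of $H$ change, each by at most $1$ in each entry. Thus $H$ is a Lipschitz function with values in integer matrices.

If $|y(n)-y(n')|\le\rho$, then $\|n-n'\|\le\rho+1$. Hence $H(n)-H(n')$ lies in a finite set depending only on $\rho$ and $d$. Since
$$y(n)-y(n')\in\bigl(H(n)-H(n')\bigr)\alpha+\mathbb Z^d,$$
there are only finitely many differences of length at most $\rho$. This proves FLC and uniform discreteness. ∎

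## 4. A general discrepancy theorem

Let $A\ge1$. Call a sequence $\mathcal K_1,\mathcal K_2,\dots$ of families of nonempty compact subsets of $\mathbb R^d$ *$A$-regular* if the following two conditions hold.

**(R1)** For every $f$ and every finite $F\subset\mathbb R^d$,
$$\#\{K\cap F:K\in\mathcal K_f\}\le(|F|+1)^{Af}.$$

**(R2)** For every $K\in\bigcup_f\mathcal K_f$, every $n\in\mathbb Z^d$ and every $0<\eta\le1$,
$$\operatorname{vol}\{x\in Q_n:\operatorname{dist}(x,\partial K)\le\eta\}\le A\eta.$$

The inequality in (R2) is automatic for $\eta>1$.

**Theorem 4.** *For every $A$-regular sequence there is a configuration $U$ such that, for all $f$ and all $K\in\mathcal K_f$,*
$$\bigl|\#(Y(U)\cap K)-\operatorname{vol}K\bigr|\ll\sqrt{fL(K)\operatorname{vol}K}+fL(K).\tag{4.1}$$

Throughout this section, constants depend only on $d$ and $A$.

*Proof.* The space of configurations is a product of finite sets. For each $K$, the left side of (4.1) depends on finitely many coordinates. By compactness it suffices to fix $J\ge1$ and prove (4.1) for all $K\subset[-2^J,2^J]^d$, with a constant independent of $J$. Set all matrices of level greater than $J$ to zero.

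**Step 1: a one-point estimate.** Suppose the matrices of level $k$ are uniform, mutually independent, and independent of all other matrices. We claim that
$$\mathbb P\bigl(y(n)\in K\bigr)=\operatorname{vol}(K\cap Q_n)+O\bigl(2^{-(2d+1)k}\bigr)\qquad\text{if }\|n\|\ge3a_k.\tag{4.2}$$

By (S2), one matrix $U_{k,z}$ enters $H(n)$ without truncation. Condition on all the others and apply Lemma 2 with $N=2^k$. If exactly one of $n+X$ and $n+X'$ lies in $K$, then $n+X'$ is within $|X-X'|$ of $\partial K$. So (4.2) follows from (R2).

**Step 2: layers.** A *layer* consists of the matrices $U_{k,z}$ with a given level $k$ and a given residue of $z$ modulo $4$. By (S1), the supports $S_{k,z}$ within a layer are disjoint.

Number the layers of levels $1,\dots,J$ as $1,\dots,I$, where $I=4^dJ$, in order of nondecreasing level. We shall fix their values in the reverse order $I,I-1,\dots,1$.

Once the layers with index greater than $i$ are fixed, let $Z_i(K)$ be the expected value of $\#(Y(U)\cap K)$ when the matrices in layers $1,\dots,i$ are independent and uniform. Thus $Z_0(K)$ is the final count. At the start we have
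$$Z_I(K)=\operatorname{vol}K+O(1).\tag{4.3}$$
Indeed, if $Q_n$ meets $K$, then $\|n\|\le2^J$. If also $\|n\|\ge3a_1$, the largest $k$ with $3a_k\le\|n\|$ satisfies $k\le J$ and $2^k\gg\|n\|^{1/2}$. The error in (4.2) is then $O(\|n\|^{-d-1/2})$, which is summable over $n$. The remaining $O(1)$ sites contribute $O(1)$.

**Step 3: fixing one layer.** Let layer $i$ have level $k$, and suppose the layers of greater index are fixed. We show that layer $i$ can be fixed so that, for all $f$ and all $K\in\mathcal K_f$,
$$|Z_{i-1}(K)-Z_i(K)|\ll\sqrt{\gamma Z_i(K)}+\gamma,\qquad\text{where }\gamma=k2^{-k}fL(K).\tag{4.4}$$

Write the indices of this layer as $z=j+4v$, with $j$ fixed and $v\in\mathbb Z^d$. For $u\in G_k$ put
$$W_v^K(u)=\sum_{n\in S_{k,z}}\mathbb P\bigl(y(n)\in K\mid U_{k,z}=u\bigr).$$
The probability is over the layers of index less than $i$. If $\|z\|<3$, interpret $S_{k,z}$ as empty, so that $W_v^K=0$. Let $\overline W{}_v^K$ be the mean of $W_v^K$ over $G_k$.

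The supports in the layer are disjoint. So if the layer is given the values $(u_v)$, then
$$Z_{i-1}(K)-Z_i(K)=\sum_v\bigl(W_v^K(u_v)-\overline W{}_v^K\bigr),\qquad\sum_v\overline W{}_v^K\le Z_i(K).\tag{4.5}$$

*The functions $W_v^K$ have small oscillation.* Suppose $k\ge2$. Each $n\in S_{k,z}$ has $\|n\|>a_k=4a_{k-1}$, and all matrices of level $k-1$ are still random. Apply (4.2) at level $k-1$. Since $|S_{k,z}|\ll2^{2dk}$, we get, for every $u$,
$$W_v^K(u)=\sum_{n\in S_{k,z}}\operatorname{vol}(K\cap Q_n)+O(2^{-k}).$$
Hence, for a suitable constant $C_1$,
$$\max W_v^K-\min W_v^K\le\beta:=C_12^{-k}.$$
This also holds for $k=1$, because $|S_{1,z}|\ll1$. Therefore, for each dyadic cube $R$,
$$w^{K,R}(u)=\beta^{-1}\sum_{v\in R}W_v^K(u_v)$$
is a test in the sense of Section 2, with $G=G_k$.

*There are few distinct tests.* Let $R$ have order $s$. Let $F_R$ be the set of all positions that the points $y(n)$, for $n\in\bigcup_{v\in R}S_{k,j+4v}$, can take as layers $1,\dots,i$ vary. These layers contribute to each entry of $H(n)$ a nonnegative integer smaller than $4^d2^{k+1}$. So
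$$|F_R|\le2^{sd}(4a_k)^d\bigl(4^d2^{k+1}\bigr)^{dM}=e^{O(s+k)}.$$
The test $w^{K,R}$ is determined by $K\cap F_R$. By (R1), the family $\mathcal K_f$ yields at most $e^{C_2f(s+k)}$ distinct tests on $R$.

For each $f$, list each of these tests once in $\mathcal T_R$, with parameter $x=C_3f(s+k)$. Since $|G_k|=2^{kdM}$ and $k\ge1$, a large enough constant $C_3$ gives
$$\sum_{(w,x)\in\mathcal T_R}e^{-x}\le\sum_{f\ge1}e^{-(C_3-C_2)f(s+k)}\le\frac{2^{-s-4}}{|G_k|}.$$
Fix the layer using Lemma 1. Then for all $R$ of order $s$ and all $K\in\mathcal K_f$,
$$\Bigl|\sum_{v\in R}\bigl(W_v^K(u_v)-\overline W{}_v^K\bigr)\Bigr|\le3\sqrt{\beta x\,Z_i(K)}+2\beta x,\qquad x=C_3f(s+k).\tag{4.6}$$

*Each $K$ needs only $2^d$ dyadic cubes.* If $W_v^K\not\equiv0$, then (S1) shows that $a_k(j+4v)$ is within sup-distance $3a_k$ of $K$. Any two such $v$ therefore differ by at most $\operatorname{diam}K+2$ in each coordinate.

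Let $s$ be least with $2^s\ge\operatorname{diam}K+2$. All these $v$ lie in at most $2^d$ dyadic cubes of order $s$. Also $s+k\ll kL(K)$, so $\beta x\ll\gamma$. Summing (4.6) over these cubes and using (4.5) proves (4.4).

**Step 4: summing the errors.** Put $t=\bigl|\sqrt{Z_{i-1}(K)}-\sqrt{Z_i(K)}\bigr|$. Then
$$|Z_{i-1}(K)-Z_i(K)|\ge t\max\bigl(t,\sqrt{Z_i(K)}\bigr).$$
If $t>0$, (4.4) gives $t\ll\sqrt\gamma+\gamma/t$, and hence $t\ll\sqrt\gamma$. There are $4^d$ layers at each level. Together with (4.3), this yields
$$\bigl|\sqrt{Z_0(K)}-\sqrt{\operatorname{vol}K}\bigr|\ll1+\sqrt{fL(K)}\sum_{k\ge1}\sqrt{k2^{-k}}\ll\sqrt{fL(K)}.$$
The constant is independent of $J$, and (4.1) follows. ∎

## 5. Proofs of Theorems A and B

We use three standard facts about convex sets.

- Half-spaces have VC-dimension $d+1$. By the Sauer–Shelah lemma, they cut out at most $(|F|+1)^{d+1}$ subsets of a finite set $F$.
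- Inside a ball of radius $\rho$, the $\eta$-neighbourhood of the boundary of a convex body has volume $O(\rho^{d-1}\eta)$.
- For every convex body $K$ and every $0<\delta\le1$, there is a polytope $P$ with $O(\delta^{-(d-1)/2})$ facets such that $K\subset P\subset(1+\delta)K$. The dilation is about the centre of the John ellipsoid of $K$. This is Dudley's approximation theorem [Du], applied after an affine map that places $K$ between the balls $B(0,1)$ and $B(0,d)$.

### Proof of Theorem A

Let $\mathcal K_f$ consist of the convex polytopes with at most $f$ facets. The first two facts give (R1) and (R2) with $A=O(1)$. Theorem 4 and Lemma 3 give an FLC Delone set $Y$ satisfying (1).

For (2), let $K$ be a convex body, and write $V=\operatorname{vol}K$ and $L=L(K)$. Put
$$\delta=\min\bigl(1,(L/V)^{2/(d+3)}\bigr).$$
By the third fact, $K$ lies between two polytopes $(1+\delta)^{-1}P$ and $P$ with $f\ll\delta^{-(d-1)/2}$ facets. Both have volume $V+O(\delta V)$ and diameter at most $2\operatorname{diam}K$. Part (1) gives
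$$|\#(Y\cap K)-V|\ll\delta V+\sqrt{fLV}+fL.$$
If $V\ge L$, then $fL\ll\delta^2V$, so the right side is $O(\delta V)$. If $V<L$, it is $O(L)$. This proves the estimate in (2). When $V/L$ exceeds a large constant, the error is less than $V$, so $Y$ meets $K$.

For (3), take a cylinder of radius $\varepsilon$ about a segment of length $C'\varepsilon^{-(d-1)}\log(1/\varepsilon)$, where $C'\ge2$. Its volume is $\gg C'\log(1/\varepsilon)$, while its value of $L$ is $O(\log C'+\log(1/\varepsilon))$. If $C'$ is large in terms of $d$, the cylinder meets $Y$ for every $\varepsilon\le\frac12$. ∎

### Proof of Theorem B

Put
$$\ell(t)=\bigl(\log(e+t)\bigr)^{1/d},\qquad\Phi(x)=\ell(|x|)\,x.$$
We have $0\le t\ell'(t)\le\ell(t)$. Thus $\Phi$ is a $C^1$ diffeomorphism of $\mathbb R^d$, and all singular values of its derivative at $x$ lie in $[\ell(|x|),2\ell(|x|)]$. In particular, $\Psi=\Phi^{-1}$ is 1-Lipschitz.

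Let $\mathcal K_f$ consist of the sets $\Phi(P)$, where $P$ is a convex polytope with at most $f$ facets. Condition (R1) holds because $\Phi$ is a bijection.

To check (R2), fix $n$ and put $\ell_0=\ell(|\Psi(n)|)$. On the ball $B(n,\sqrt d+1)$, the quantity $\ell(|\Psi(\cdot)|)$ is comparable to $\ell_0$. So on this ball, $\Psi$ is $O(1/\ell_0)$-Lipschitz and has Jacobian comparable to $\ell_0^{-d}$. It maps
$$\{x\in Q_n:\operatorname{dist}(x,\partial\Phi(P))\le\eta\}$$
into the $O(\eta/\ell_0)$-neighbourhood of $\partial P$, inside a ball of radius $O(1/\ell_0)$. The image has volume $O(\eta\ell_0^{-d})$, so the set itself has volume $O(\eta)$. This proves (R2).

Let $Y$ be given by Theorem 4 for these families, and put $D_0=\Psi(Y)$.

*Separation.* The set $Y$ is uniformly discrete. If $x\ne x'$ lie in $D_0$ and $|x-x'|\le1$, then
$$1\ll|\Phi(x)-\Phi(x')|\le2\ell(|x|+1)\,|x-x'|.$$
Hence $|x-x'|\gg(\log(2+|x|))^{-1/d}$ for all distinct $x,x'\in D_0$.

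*The Danzer property.* Let $P$ be a parallelepiped of volume $V$. Let $T=\max_{x\in P}|x|$, attained at $x_0$. The subset $x_0+\frac14(P-x_0)$ of $P$ lies in $\{|x|\ge T/2\}$. The Jacobian of $\Phi$ at $x$ is at least $\log(e+|x|)$, so
$$\operatorname{vol}\Phi(P)\ge4^{-d}V\log(e+T/2).$$
On the other hand, $\operatorname{diam}\Phi(P)\le2T\ell(T)$, so $L(\Phi(P))\ll\log(e+T/2)$. By (4.1) with $f=2d$, the set $Y$ meets $\Phi(P)$ once $V$ exceeds a constant depending only on $d$. For such $V$, the set $D_0$ meets $P$.

By John's theorem, every convex set of finite positive volume contains a parallelepiped of comparable volume. So a suitable constant dilate $D$ of $D_0$ is a Danzer set. Dilation changes only the constant in the separation bound. ∎

## 6. Proof of Theorem C

We use Meyer's theorem (see [Me] and [Mo]): if $\Lambda_0$ is a Meyer set, then for every $\delta>0$ the set
$$\Lambda_0^\delta=\{\xi\in\mathbb R^d:\langle\xi\cdot y\rangle\le\delta\text{ for all }y\in\Lambda_0\}$$
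is relatively dense. The successive stretching of ellipsoids below is borrowed from [SSW], and is applied here in the dual space. Constants in this section may depend on $\Lambda$.

Let $\Lambda\subset\Lambda_1\cup\dots\cup\Lambda_r$, with each $\Lambda_i$ a Meyer set, and put $\delta=1/(20r)$. Let $\Xi_i$ be a maximal subset of $\Lambda_i^\delta$ that is 1-separated in the sup norm. It is relatively dense, so it has positive lower density.

By averaging over translates, there is $C_0$ such that, for each $i$ and each origin-centred ellipsoid $E$ of volume $C_0$, some translate of $\frac12E$ contains two points of $\Xi_i$. Their difference $\xi$ satisfies
$$\xi\in E,\qquad\|\xi\|\ge1,\qquad\langle\xi\cdot y\rangle\le2\delta\ \text{ for all }y\in\Lambda_i.\tag{6.1}$$

Let $E_0$ be the closed ball $B(0,1/T)$. For large $T$, its volume $v_0$ is at most $C_0$. Suppose an origin-centred ellipsoid $E_{i-1}$ of volume $v_{i-1}\le C_0$ has been defined. Put $\lambda=(C_0/v_{i-1})^{1/d}\ge1$, and choose $\xi_i$ satisfying (6.1) with $E=\lambda E_{i-1}$.

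In coordinates in which $E_{i-1}$ is a ball, stretch it by the factor $\lambda$ in the direction of $\xi_i$. This gives an ellipsoid $E_i\supset E_{i-1}\cup\{\xi_i\}$ of volume $v_i=\lambda v_{i-1}$. Thus
$$v_i/C_0=(v_{i-1}/C_0)^{1-1/d}\le1.$$
After $r$ steps, $v_r\ll T^{-d(1-1/d)^r}$. The polar ellipsoid $E_r^\circ$ therefore satisfies
$$E_r^\circ\subset B(0,T),\qquad\operatorname{vol}E_r^\circ\gg T^{d(1-1/d)^r},\qquad|\xi_i\cdot x|\le1\ \text{ for all }x\in E_r^\circ\text{ and all }i.$$

Let $p$ be the centre of the given ball of radius $T$, and choose $x_0$ uniformly in $p+[0,1]^d$. Each $\xi_i$ has a coordinate of absolute value at least $1$. Integrating first in that coordinate gives
$$\mathbb P\bigl(\langle\xi_i\cdot x_0\rangle\le3\delta\bigr)\le12\delta.$$
Since $12r\delta<1$, some $x_0$ satisfies $\langle\xi_i\cdot x_0\rangle>3\delta$ for all $i$.

Every point $x$ of the ellipsoid $x_0+\delta E_r^\circ$ then has $\langle\xi_i\cdot x\rangle>2\delta$ for all $i$. By (6.1), this ellipsoid misses $\Lambda$. It has the required volume, and it lies in $B(p,T)$ as soon as $\sqrt d+\delta T\le T$. ∎

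**Remark.** A cut-and-project set with relatively compact window, in any locally compact abelian internal group, is contained in a Meyer set, as one sees by enlarging the window. So Theorem C covers the sets of [SW, Theorem 1.2], as well as the general model sets asked about in [SW, §7.1].
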